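\documentclass[11pt, reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\def\Mad{{\rm Mad}}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cF{\mathcal F}
\def\cS{\mathcal S}
\def\eps{\varepsilon}

\begin{document}
\title{Strong edge-colorings of graphs with bounded maximum average degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The {\em strong chromatic index} $\chi'_s(G)$ is the least number of induced matchings that partition the edges of a graph $G$.
We bound $\chi'_s(G)$ for graphs of large maximum degree $\Delta$ and any fixed degeneracy or maximum average degree $\Mad(G)$.
We prove that $\chi'_s(G)\le(3d-1+o(1))\Delta$ for $d$-degenerate graphs, where the best known coefficient for $d\ge3$ was $4d-2$. We also show that the natural lower bound $2d$ on this coefficient is not optimal for any $d\ge 3$.
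If $\Mad(G)\le m$ and $\Delta$ is large, then $\chi'_s(G)\le\frac53m\Delta$ (the constant $\frac53$ cannot be replaced by one below $\frac32$).
If in addition $G$ has no $K_{2,t}$, then $\chi'_s(G)\le(\chi(G)+o(1))\Delta$ (the coefficient $\chi(G)$ is sharp).
\end{abstract}
\maketitle

\section{Introduction}

Two edges of a graph $G$ {\em conflict} if they share an end or some edge of $G$ joins them.
A {\em strong edge-coloring} gives conflicting edges different colors, and the {\em strong chromatic index} $\chi'_s(G)$ is the least number of colors in such a coloring.

\medskip
Erd\H os and Ne\v set\v ril conjectured that $\chi'_s(G)\le\frac54\Delta^2$, where $\Delta$ is the maximum degree of $G$; see~\cite{FGST}.
For large $\Delta$, a series of papers starting with that of Molloy and Reed~\cite{MR} has lowered the trivial coefficient $2$, most recently to $1.3332$ by R.~Wang~\cite{RW}.
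For bipartite graphs, Luo, Yu and Zhou~\cite{LYZ} obtained the asymptotically optimal bound.

For sparse graphs the strong chromatic index is linear in $\Delta$, and the problem is to find the coefficient.
A graph is {\em $d$-degenerate} if its vertices can be ordered so that each has at most $d$ earlier neighbors.
Chang and Narayanan~\cite{CN} proved a linear bound for $d=2$ and conjectured one for every $d$.
D\k ebski, Grytczuk and \'Sleszy\'nska-Nowak~\cite{DGS} confirmed this with the coefficient $4d-1$. Yu~\cite{Yu} obtained $4d-2$, and T.~Wang~\cite{TW} improved the additive term.
Later progress concerns $d=2$: Choi, Kim, Kostochka and Raspaud~\cite{CKKR} proved the bound $5\Delta+1$, and Yu and Yu~\cite{YY} reduced it by almost $\sqrt\Delta$.

In this paper we treat every level of sparsity. Throughout, $o(1)$ tends to $0$ as $\Delta\to\infty$ with the other parameters fixed, uniformly in the number of vertices.
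Our first result lowers the coefficient $4d-2$ for every $d\geq 3$.

\begin{theorem}\label{deg}
For each integer $d\ge1$, every $d$-degenerate graph $G$ with maximum degree $\Delta$ satisfies $\chi'_s(G)\le(3d-1+o(1))\Delta$.
\end{theorem}

For $\Delta\ge(r-1)k$, let $K_\Delta(r,k)$ be obtained from the complete $r$-partite graph with parts of size $k$ by adding, for each part, $\Delta-(r-1)k$ new vertices whose neighborhood is that part.
Any two of its edges conflict, so $\chi'_s(K_\Delta(r,k))=rk\Delta-\binom r2k^2$. In particular,
\begin{itemize}
\item $K_\Delta(2,d)$ is $d$-degenerate and needs $2d\Delta-d^2$ colors,
\item $K_\Delta(r,1)$ has maximum average degree $r-1$ for $r\ge3$ and needs $r\Delta-\binom r2$ colors,
\item $K_\Delta(3,k)$ has maximum average degree $2k$ and needs $3k\Delta-3k^2$ colors.
\end{itemize}
The graphs $K_\Delta(2,2)$ and $K_\Delta(r,1)$ appear in~\cite{FGST} and~\cite{CKKR}, respectively.
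One might expect $2d$ to be the right coefficient for $d$-degenerate graphs, as it is for forests. Our second result shows that it is not.

\begin{theorem}\label{lower}
For each integer $d\ge3$ and all large $\Delta$, there is a $d$-degenerate graph $G$ with maximum degree $\Delta$ and
$\chi'_s(G)\ge\left(2d+\frac14\lfloor d/3\rfloor\right)(\Delta-3d-1)$.
\end{theorem}

The {\em maximum average degree} $\Mad(G)$ is the largest average degree of a subgraph of $G$.
It was proved in~\cite{CKKR} that $\chi'_s(G)\le3\Delta$ if $\Mad(G)<3$ and $\Delta\ge7$.
The graphs $K_\Delta(r,1)$ suggest that $\Mad(G)<r$ might imply $\chi'_s(G)\le(r+o(1))\Delta$ for every integer $r$.
The graphs $K_\Delta(3,k)$ refute this, but they contain pairs of vertices with many common neighbors. Our third result shows that this is the only obstacle, since $\Mad(G)<r$ implies $\chi(G)\le r$.

\begin{theorem}\label{free}
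Fix $m\ge2$ and an integer $t\ge2$. Every graph $G$ with $\Mad(G)\le m$, maximum degree $\Delta$ and no subgraph $K_{2,t}$ satisfies $\chi'_s(G)\le(\chi(G)+o(1))\Delta$.
\end{theorem}

For $t\ge r$, the graph $K_\Delta(r,1)$ shows that the coefficient is best possible.

For arbitrary graphs with $\Mad(G)\le m$, the method that Faudree, Gy\'arf\'as, Schelp and Tuza~\cite{FGST} used for planar graphs gives the coefficient $2m-1$ (Lemma~\ref{crude} below). We know of no better general bound in the literature.
Our last result is the main one.

\begin{theorem}\label{mad}
Fix a real number $m\ge2$ and let $k=\lfloor m/2\rfloor$. Every graph $G$ with $\Mad(G)\le m$ and maximum degree $\Delta$ satisfies
$$\chi'_s(G)\le\left(m+k+\frac{(k-1)^2}{2k-1+m/2}+o(1)\right)\Delta .$$
In particular, $\chi'_s(G)\le\frac53m\Delta$ when $\Delta$ is large in terms of $m$.
\end{theorem}

By the example $K_\Delta(3,k)$, for every even $m$ the coefficient in Theorem~\ref{mad} is within a factor $10/9$ of the optimum.
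We do not determine the optimal coefficients in Theorems~\ref{deg} and~\ref{mad}. We expect that $\frac32m$ is the truth for even $m$.

The proof of Theorem~\ref{mad} builds a random induced matching recursively, with prescribed edge probabilities.
It uses an idea of Luo, Yu and Zhou~\cite{LYZ}: a vertex of higher priority takes all its neighbors away from the vertices of lower priority.
In a bipartite graph the competing vertices are pairwise nonadjacent. Here they span a graph with unbounded degrees, and the recursion has to pay for both kinds of conflict at once.
The freedom to charge a conflict to either of its sides comes from the local ratio method~\cite{BHNSS}, and the use of coin flips to make probabilities exact is standard~\cite{MRbook}.

Section~2 reduces the problem to coloring set systems and proves a rounding lemma. Theorems~\ref{deg} and~\ref{lower} are proved in Section~3, Theorem~\ref{free} in Section~4, and Theorem~\ref{mad} in Section~5.

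\section{Notation and preliminaries}

Graphs are finite and simple, and $[n]:=\{1,\dots,n\}$. In this section $m\ge2$ is fixed and $k:=\lfloor m/2\rfloor$.
We use the Chernoff--Hoeffding bounds and the Local Lemma~\cite{AS}. The latter says that finitely many events can all be avoided if each has probability at most $p$ and is mutually independent of all but at most $1/(4p)$ of the others.

\begin{lemma}\label{crude}
If $\Mad(G)\le m$ and $J\subseteq G$, then $E(J)$ can be partitioned into at most $(2m-1)(\Delta(J)+1)$ induced matchings of $G$.
\end{lemma}
\begin{proof}
By Vizing's theorem, $E(J)$ splits into $\Delta(J)+1$ matchings. The ends of any $n$ edges of a matching span at most $(m-1)n$ further edges of $G$. So the conflict graph of a matching has maximum average degree at most $2m-2$, and its chromatic number is at most $2m-1$.
\end{proof}

The next lemma is a standard light edge argument.

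\begin{lemma}\label{split}
There is $C=C(m)$ such that every graph $G$ with $\Mad(G)\le m$ has a spanning subgraph $F$ for which $\Delta(F)\le C$ and $G-E(F)$ is $k$-degenerate.
\end{lemma}
\begin{proof}
Choose an integer $C$ with $(k+1)(1-m/C)>m/2$. Every $n$-vertex subgraph of $G$ has a vertex of degree at most $k$ or an edge whose ends both have degree at most $C$. Indeed, it has at least $(1-m/C)n$ vertices of degree at most $C$. If these were independent and all had degree at least $k+1$, then there would be more than $mn/2$ edges.

Repeatedly delete such a vertex, or delete such an edge and put it into $F$. When a vertex receives its first edge of $F$, it has at most $C$ edges left, so $\Delta(F)\le C$. The reverse of the deletion order shows that $G-E(F)$ is $k$-degenerate.
\end{proof}

A {\em $D$-system} is a pair $\cS=(H,\cB)$ such that
\begin{itemize}
\item $H$ is a graph with $\Mad(H)\le m$ and $\Delta(H)\le D^2$;
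\item $\cB$ is a family of nonempty subsets of $V(H)$, called {\em blocks}, with repetition allowed;
\item each block has at most $k$ vertices, and each vertex lies in at most $D$ blocks.
\end{itemize}
A {\em flag at $v$} is a pair $(v,b)$ with $v\in b\in\cB$. Distinct flags $(u,a)$ and $(v,b)$ {\em conflict} if $u\in b$, or $v\in a$, or $uv\in E(H)$. In particular, any two flags at one vertex conflict.
Let $\chi(\cS)$ be the least number of conflict-free sets that cover all flags.

\begin{lemma}\label{reduce}
Let $\eps>0$. There is an integer $L$ such that the following holds for all large $\Delta$, with $D:=\lceil\Delta/L+\Delta^{2/3}\rceil$.
For every graph $G$ with $\Mad(G)\le m$ and maximum degree $\Delta$, there are $D$-systems $\cS_i=(G,\cB_i)$, $i\in[L]$, with
$$\chi'_s(G)\le\sum_{i=1}^L\chi(\cS_i)+\eps\Delta .$$
Moreover, the number of blocks of $\cB_i$ containing two given vertices is at most the number of their common neighbors in $G$.
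\end{lemma}
\begin{proof}
Take $C$ and $F$ from Lemma~\ref{split}. Order $V(G)$ so that the set $b(x)$ of earlier neighbors of $x$ in $G-E(F)$ always has at most $k$ elements. Let
$$N^*(x):=b(x)\cup N_F(x)\qquad\text{and}\qquad Z(x):=\Big(N^*(x)\cup\bigcup_{u\in b(x)}N^*(u)\Big)\setminus\{x\}.$$
Then $|Z(x)|\le s:=(k+1)(k+C)$. Fix $L>4ms/\eps$ and give the vertices independent uniform labels from $[L]$. Call $x$ {\em bad} if some vertex of $Z(x)$ has the same label as $x$, and {\em good} otherwise.
For $u\in V(G)$, let $I(u):=\{x:u\in b(x)\}$. We claim that for some labeling,
\begin{equation}\label{labels}
\text{each $I(u)$ has at most $D$ vertices with each label, and at most $2s\Delta/L$ bad vertices.}
\end{equation}

For fixed $u$, the first condition fails with probability $e^{-\Omega(\Delta^{1/3})}$.
For the second, note that the digraph with arcs from each $x$ to $Z(x)$ has outdegrees at most $s$. So $I(u)$ splits into $2s+1$ sets that span no arcs.
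Given the labels outside one of these sets, its vertices are bad independently, each with probability at most $s/L$. Hoeffding's inequality, applied to each set with deviation $\Delta^{2/3}$, shows that the second condition also fails with probability $e^{-\Omega(\Delta^{1/3})}$.
Both conditions involve only labels within distance $3$ of $u$. Hence the Local Lemma gives~\eqref{labels}.

Let $\cB_i$ consist of the nonempty sets $b(x)$ for the good vertices $x$ with label $i$. Then $\cS_i$ is a $D$-system, and the last assertion of the lemma holds.
Identify the flag $(u,b(x))$ with the edge $ux$. We show that if two such edges $ux$ and $vy$ from $\cS_i$ conflict in $G$, then their flags conflict.
This is clear if $u=v$, $x=y$ or $uv\in E(G)$. Suppose none of these holds. Since $x$ and $y$ are good, $y\notin Z(x)$ and $x\notin Z(y)$. Hence $xy\notin E(G)$, and so $u\ne y$ and $v\ne x$. By symmetry we may assume that $uy\in E(G)$. As $y\notin N^*(u)$, we get $u\in b(y)$, as required.

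The edges that correspond to no flag are those of $F$ and the edges $ux$ with $x$ bad and $u\in b(x)$. They form a graph with maximum degree at most $C+k+2s\Delta/L$, and Lemma~\ref{crude} colors them with at most $\eps\Delta$ new colors.
\end{proof}

Since $LD=(1+o(1))\Delta$, a bound $\chi(\cS)\le(N+o(1))D$ for these systems gives $\chi'_s(G)\le(N+o(1))\Delta$.

We now describe how to obtain colorings from random choices. Let $D$ be large and $\ell:=\lceil\ln^2D\rceil$.
A {\em sunflower} with {\em core} $K$ is a family of sets any two of which intersect exactly in $K$. We allow a family of copies of $K$.
By the theorem of Erd\H os and Rado~\cite{ER}, any family of more than $i!(\ell-1)^i$ distinct $i$-sets contains a sunflower with $\ell$ members.
Hence among more than $\ell^{k+2}$ blocks there is such a sunflower: either one set occurs $\ell$ times, or there are more than $k!\,\ell^k$ distinct sets of one size.

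For each vertex $v$ of a $D$-system, we may therefore fix a partition of all but at most $\ell^{k+2}$ of the blocks containing $v$ into sunflowers with $\ell$ members.
If $\Sigma$ is one of them, then $(v,\Sigma)$ is a {\em flower at $v$}, and the flags $(v,b)$ with $b\in\Sigma$ are {\em its flags}. Note that $v$ lies in the core of $\Sigma$.
Distinct flowers $(u,\Sigma')$ and $(v,\Sigma)$ {\em clash} if $u$ is in the core of $\Sigma$, or $v$ is in the core of $\Sigma'$, or $uv\in E(H)$.

Distances in a system are measured in the graph that joins two vertices when they are adjacent in $H$ or share a block. This graph has maximum degree at most $D^2+kD$.
Give every vertex a {\em seed}, which is an infinite sequence of uniform random numbers in $[0,1]$, all independent.
A random set of flags or flowers is {\em $r$-local} if, for every $v$, its members at $v$ are determined by the seeds within distance $r$ of $v$.

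\begin{lemma}\label{round}
Fix $r\ge0$, $N\ge1$ and $\eps>0$, and let $\cS$ be a $D$-system with $D$ large. Suppose that there is an $r$-local random set $\cF$ of flowers, no two of which clash, that contains each flower with probability at least $\ell/(ND)$. Then $\chi(\cS)\le(1+\eps)ND$.
\end{lemma}
\begin{proof}
Let $q:=\lfloor(1+\eps/2)ND\rfloor$, and fix $\delta>0$ with $(1+\eps/2)(1-\delta)>1$.
For each color $j\in[q]$, take a copy $\cF_j$ of $\cF$ and a set $R_j$ containing each vertex with probability $\delta$, with all choices independent.
Color $j$ is {\em offered} to a flower $(v,\Sigma)$ with core $K$ if $(v,\Sigma)\in\cF_j$ and $v\notin R_j$. It is {\em usable} for a flag $(v,b)$ of this flower if in addition $b\setminus K\subseteq R_j$.

Suppose that $j$ is usable for flags $(u,a)$ and $(v,b)$ of different flowers. These flowers do not clash, so $uv\notin E(H)$ and $u$ is not in the core $K$ of the second flower. Also $u\notin b\setminus K$, because $u\notin R_j$. Thus $u\notin b$, and similarly $v\notin a$. So the two flags do not conflict.
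It is therefore enough to give the $\ell$ flags of each flower distinct usable colors.

Fix a flower $(v,\Sigma)$. The number of colors offered to it is binomial, with mean at least $q(1-\delta)\ell/(ND)$. So with probability $1-e^{-\Omega(\ell)}$ there are at least $\ell$ of them.
Condition on the set of offered colors and take $\ell$ of them. The sets $b\setminus K$ for $b\in\Sigma$ are disjoint and avoid $v$. Hence the $\ell^2$ pairs of a flag and a color are usable independently, each with probability at least $\delta^k$.
By Hall's theorem, the probability that there is no perfect matching of usable pairs is at most
$$\sum_{i=1}^{\ell}\binom\ell i\binom\ell{\ell+1-i}(1-\delta^k)^{i(\ell+1-i)}
\le2\sum_{i\ge1}\left(\ell^2(1-\delta^k)^{\ell/2}\right)^i=e^{-\Omega(\ell)} .$$
The success of a flower at $v$ depends only on choices made within distance $r+1$ of $v$. So it is mutually independent of the successes of all but $D^{O(1)}$ flowers. Since $\ell\ge\ln^2D$, the Local Lemma shows that all flowers can succeed together.

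The flags in no flower split into $\ell^{k+2}$ sets, each with at most one flag at each vertex. Any $n$ flags of such a set span at most $mn/2+(k-1)n$ conflicts, so the set can be colored with at most $m+2k$ colors. This adds $o(D)$ colors.
\end{proof}

\section{$d$-degenerate graphs}

\begin{proof}[Proof of Theorem~\ref{deg}]
We have $\Mad(G)\le2d$, so we apply Lemma~\ref{reduce} with $m=2d$ and $k=d$. It suffices to show that $\chi(\cS)\le(3d-1)D$ for every $D$-system $\cS=(G,\cB)$.

Order the vertices so that each has at most $d$ earlier neighbors, and color the flags greedily in the order of their vertices. Consider a flag $(v,b)$.
There are at most $dD$ flags $(u,a)$ with $v\in a$, and these include all flags at $v$, in particular $(v,b)$ itself.
There are at most $(d-1)D$ flags at the vertices of $b\setminus\{v\}$, and at most $dD$ flags at the earlier neighbors of $v$.
So fewer than $(3d-1)D$ colored flags conflict with $(v,b)$.
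\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Let $t:=\lfloor d/3\rfloor$ and $n:=\lfloor(\Delta-3d)/2\rfloor$. Take disjoint vertex sets with
$$|A_1|=|A_2|=|X|=|Y|=t,\qquad |A_3|=d-2t,\qquad |B|=d-t,\qquad |P|=|Q|=d.$$
Make $A:=A_1\cup A_2\cup A_3$ a clique, and add all edges between the two sets in each of the pairs
$$(A,P),\quad(P,X),\quad(X,B),\quad(X\cup B,Q),\quad(Q,Y).$$
Now add {\em outer} vertices. Add $2n$ with neighborhood $P$, add $2n$ with neighborhood $Q$, and add $n$ with each of the neighborhoods
$$A_1\cup A_2\cup X,\qquad A_1\cup A_3\cup X,\qquad A_2\cup A_3\cup Y,\qquad B\cup Y,\qquad B.$$
The order $A,P,X,B,Q,Y$, followed by the outer vertices, shows that the graph is $d$-degenerate. Every vertex that is not outer has exactly $2n$ outer neighbors and at most $3d$ other neighbors. Adding a disjoint star, we obtain a graph $G$ with maximum degree exactly $\Delta$.

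Consider a strong edge-coloring of $G$ with $4dn+s$ colors. For a set $W$ of vertices that are not outer, let $f(W)$ be the set of colors on the edges from $W$ to outer vertices.
Any two vertices of $A\cup P$ are adjacent or have the same outer neighbors, and the same is true of $X\cup B\cup Q$. Hence
\begin{equation}\label{tight}
\text{each of $f(A\cup P)$ and $f(X\cup B\cup Q)$ misses exactly $s$ colors.}
\end{equation}

The $tn$ edges from $Y$ to the outer vertices with neighborhood $B\cup Y$ have distinct colors. Let $\alpha$ be one of these colors. Then $\alpha\notin f(B\cup Q)$.
If $\alpha\notin f(X)$, then $\alpha$ is missed by $f(X\cup B\cup Q)$.
If $\alpha\in f(X)$, then $\alpha\notin f(P)$. In this case also $\alpha\notin f(A)$, because $\alpha\in f(X)\cap f(Y)$ and every outer neighbor of $A$ is adjacent to all of $X$ or to all of $Y$.
So~\eqref{tight} gives $tn\le2s$. The number of colors is thus at least $(2d+t/4)\cdot2n$, and $2n\ge\Delta-3d-1$.
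\end{proof}

\section{Graphs with no $K_{2,t}$}

\begin{proof}[Proof of Theorem~\ref{free}]
Let $\cS=(G,\cB)$ be one of the systems given by Lemma~\ref{reduce}. Any two vertices lie together in fewer than $t$ blocks.
It suffices to color the flags at the vertices of an independent set $I$ of $G$ with $(1+o(1))D$ colors, since $V(G)$ is the union of $\chi(G)\le m+1$ such sets.

These flags, with their conflicts, are those of the $D$-system whose graph is $G[I]$ and whose blocks are the nonempty sets $b\cap I$ with $b\in\cB$.
For large $D$ we have $\ell\ge t$, so every flower at $v$ has core $\{v\}$. Since $G[I]$ has no edges, flowers at different vertices never clash.
Let each vertex that has a flower choose one of its at most $D/\ell$ flowers uniformly at random. Lemma~\ref{round}, with $r=0$ and $N=1$, completes the proof.
\end{proof}

\section{Graphs with maximum average degree at most $m$}

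In this section we prove the following statement on systems.

\begin{theorem}\label{system}
Let $m\ge2$, and put
$$k:=\lfloor m/2\rfloor,\qquad h:=m/2,\qquad c:=\frac{k-1}{2k-1+h},\qquad N:=m+k+c(k-1).$$
Then every $D$-system $\cS$ satisfies $\chi(\cS)\le(N+o(1))D$ as $D\to\infty$.
\end{theorem}

By Lemma~\ref{reduce}, this implies the first assertion of Theorem~\ref{mad}. The second follows as well, since $c<1/3$ gives $N\le m+(4k-1)/3\le(5m-1)/3$.

\subsection{Set-up of the proof and some notation}

Fix a $D$-system $\cS=(H,\cB)$. Any $n$ vertices of $H$ span at most $hn$ edges. So the max-flow min-cut theorem gives numbers $p(u,v)\ge0$, defined for adjacent $u$ and $v$, with
\begin{equation}\label{orient}
p(u,v)+p(v,u)=1\qquad\text{and}\qquad\sum_{u\in N_H(v)}p(v,u)\le h\quad\text{for every }v.
\end{equation}
For $0\le n\le D$, let $\psi(n):=1-c+cn/D$. Then $n/D\le\psi(n)\le1$. The constant $c$ is chosen so that for every $n$,
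\begin{equation}\label{balance}
(k+h)\psi(n)+c(k-1)\frac nD+h+(k-1)\Big(1-\frac nD\Big)=N .
\end{equation}
Indeed, the left side equals $N+(1-n/D)\big(k-1-c(2k-1+h)\big)$.

Fix $\eta$ with $0<\eta<1/N$, and let $\gamma:=1-(k+h)\eta>0$. Define
\begin{equation}\label{lambda}
\lambda_0:=0,\qquad \lambda_{i+1}:=\lambda_i+\eta(\gamma-N\lambda_i).
\end{equation}
Then $\lambda_i=\frac\gamma N\big(1-(1-\eta N)^i\big)$, which increases to $\gamma/N$.
For a subfamily $\cA\subseteq\cB$, let $n_\cA(v)$ be the number of blocks of $\cA$ that contain $v$.

\subsection{A random conflict-free set}

The next lemma is the main step. It is stated for all subfamilies $\cA$ at once, and a flag at $v$ becomes more likely as $v$ loses blocks. This gain pays for most of the conflicts inside blocks.

\begin{lemma}\label{main}
For every $i\ge0$ and every $\cA\subseteq\cB$, there is a random conflict-free set $M_i(\cA)$ of flags with blocks in $\cA$ such that the following hold.
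\begin{itemize}
\item[(A1)] If $v\in b\in\cA$ and $n=n_\cA(v)$, then $\Pr\big((v,b)\in M_i(\cA)\big)=\lambda_i\psi(n)/n$.
\item[(A2)] The members of $M_i(\cA)$ at $v$ are determined by the seeds in the ball of radius $2i$ about $v$, and by which of the blocks meeting this ball belong to $\cA$. Distances are measured in $\cS$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $i$, starting with $M_0(\cA):=\emptyset$. Suppose that $M_i$ has been defined for all subfamilies. Fix $\cA$, and write $\lambda:=\lambda_i$ and $n(v):=n_\cA(v)$.
We carry out the steps below, with a separate part of the seeds for each random choice. The direction of an edge is drawn from the seed of one of its ends.

\begin{itemize}
\item[(S1)] Put each vertex into a set $S$ with probability $\eta$. Let $\cA'$ consist of the blocks of $\cA$ disjoint from $S$. Call the members of $M_i(\cA')$ {\em old flags}.
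\item[(S2)] Direct each edge $uv$ of $H$ from $u$ to $v$ with probability $p(u,v)$, and from $v$ to $u$ otherwise.
\item[(S3)] Each $u\in S$ with $n(u)\ge1$ chooses a uniformly random block $b_u\in\cA$ containing it. Call $u$ {\em ready} if $b_u\cap S=\{u\}$. A ready vertex $u$ {\em marks} each $v\in b_u\setminus\{u\}$ with probability $\min\{1,n(u)/n(v)\}$.
\item[(S4)] Discard an old flag at $v$ if $v$ is marked or has an out-neighbor in $S$. The other old flags {\em survive}.
\item[(S5)] If $u$ is ready, has no out-neighbor in $S$, and $(u,b_u)$ conflicts with no surviving old flag, then call $(u,b_u)$ a {\em new flag}.
\end{itemize}

Let $M$ consist of the surviving old flags and the new flags. Two new flags $(u,b_u)$ and $(v,b_v)$ do not conflict. Indeed, $u\notin b_v$ and $v\notin b_u$ because both vertices are ready, and $uv\notin E(H)$ because neither has an out-neighbor in $S$. So $M$ is conflict-free.

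Fix a flag $(v,b)$ with $b\in\cA$, and let $n:=n(v)$.

\begin{claim}\label{old}
The probability that $(v,b)$ is a surviving old flag is at least
$$\frac\lambda n\Big(\psi(n)-\eta(k+h)\psi(n)-\eta c(k-1)\frac nD\Big).$$
\end{claim}
\begin{proof}
Condition on $S$. Let $n':=n_{\cA'}(v)$ and $p(v,S):=\sum_{u\in S\cap N_H(v)}p(v,u)$.
Suppose that $b\cap S=\emptyset$. Then $n'\ge1$, and by (A1) the flag is old with probability $\lambda\psi(n')/n'$.

A block $a\in\cA$ can cause $v$ to be marked only if $v\in a$ and $a\cap S=\{u\}$ for some $u$. It then does so with probability at most $\frac1{n(u)}\cdot\frac{n(u)}n=\frac1n$. There are at most $n-n'$ such blocks, so $v$ is unmarked with probability at least $n'/n$.
Also, $v$ has no out-neighbor in $S$ with probability at least $1-p(v,S)$.

Given $S$, these three events are independent. Put $\xi:=\max\{0,1-p(v,S)\}$ if $b\cap S=\emptyset$, and $\xi:=0$ otherwise. In both cases the conditional probability that $(v,b)$ is a surviving old flag is at least $\frac\lambda n\psi(n')\xi$.
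Since $1-p(v,S)-|b\cap S|\le\xi\le1$, and $\xi=0$ when $v\in S$, we have
\begin{align*}
\psi(n')\xi&=\psi(n)\xi-\frac cD(n-n')\xi\\
&\ge\psi(n)\big(1-p(v,S)-|b\cap S|\big)-\frac cD\sum_{a\in\cA,\ v\in a}\big|(a\setminus\{v\})\cap S\big| .
\end{align*}
By~\eqref{orient}, the expectation of $p(v,S)$ is at most $\eta h$. The expectation of $|b\cap S|$ is at most $\eta k$, and that of the last sum is at most $\eta(k-1)n$.
\end{proof}

\begin{claim}\label{new}
The probability that $(v,b)$ is a new flag is at least
$$\frac\eta n\Big(\gamma-\lambda h-\lambda(k-1)\Big(1-\frac nD\Big)\Big).$$
\end{claim}
\begin{proof}
With probability $\eta/n$ we have $v\in S$ and $b_v=b$. Condition on this event.
The probability that $v$ is not ready or has an out-neighbor in $S$ is at most $(k+h)\eta=1-\gamma$.

Now condition further on a set $S$ for which $v$ is ready. Suppose that $(v,b)$ conflicts with a surviving old flag $(u,a)$. As $a\cap S=\emptyset$, we have $v\notin a$, and in particular $u\neq v$. By (S4), $v$ is not an out-neighbor of $u$, and $v$ has not marked $u$. So one of the following holds:
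\begin{itemize}
\item[(i)] $u$ is an out-neighbor of $v$;
\item[(ii)] $u\in b\setminus\{v\}$ and $v$ has not marked $u$.
\end{itemize}
For each $u$, summing (A1) over the blocks of $\cA'$ that contain $u$ shows that there is an old flag at $u$ with probability at most $\lambda$. Given $S$, this event is independent of the choices in (S2) and (S3).
Hence a conflict of type (i) has probability at most $\lambda h$, by~\eqref{orient}.
A given $u\in b\setminus\{v\}$ is marked by $v$ with probability $\min\{1,n/n(u)\}\ge n/D$. So a conflict of type (ii) has probability at most $\lambda(k-1)(1-n/D)$.
\end{proof}

No flag is both old and new. Adding the bounds in Claims~\ref{old} and~\ref{new} and using~\eqref{balance}, we get
$$\Pr\big((v,b)\in M\big)\ge\frac{\lambda\psi(n)+\eta(\gamma-N\lambda)}n\ge\frac{\lambda_{i+1}\psi(n)}n .$$
The last step uses~\eqref{lambda} together with $\gamma-N\lambda\ge0$ and $\psi(n)\le1$.
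Obtain $M_{i+1}(\cA)$ by keeping each flag $(v,b)$ of $M$ with probability
\begin{equation}\label{thin}
\frac{\lambda_{i+1}\psi(n(v))/n(v)}{\Pr\big((v,b)\in M\big)},
\end{equation}
using the seed of $v$. Then (A1) holds.

It remains to check (A2). The members of $M$ at $v$ are determined by the old flags at the vertices within distance $1$ of $v$, and by the choices of $S$, the directions, the blocks $b_u$ and the marks made within distance $2$ of $v$.
By induction, those old flags are determined by the seeds within distance $2i+1$ of $v$, and by which of the blocks meeting that ball belong to $\cA'$.
The latter is determined by $\cA$ on these blocks and by $S$ within distance $2i+2$ of $v$.
So $M$ satisfies (A2) with radius $2i+2$. In particular, the number~\eqref{thin} depends on $\cA$ only through the blocks that meet the ball of radius $2i+2$ about $v$. Hence $M_{i+1}(\cA)$ satisfies (A2) as well.
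\end{proof}

\subsection{Completing the proof}

Let $\eps>0$. Choose $\eta$ small and then $i$ large, depending only on $m$ and $\eps$, so that $\lambda_i\ge1/((1+\eps)N)$.
By Lemma~\ref{main}, the set $M_i(\cB)$ is conflict-free and $2i$-local. Since $\psi(n)\ge n/D$, it contains each flag with probability at least $\lambda_i/D$.

Let $\cF$ be the set of flowers that have a flag in $M_i(\cB)$. It is also $2i$-local. A core is contained in every block of its sunflower, so no two members of $\cF$ clash.
As $M_i(\cB)$ has at most one flag at each vertex, each flower lies in $\cF$ with probability at least $\ell\lambda_i/D$.
Lemma~\ref{round}, applied with $(1+\eps)N$ in place of $N$, now gives $\chi(\cS)\le(1+\eps)^2ND$ for all large $D$.
This proves Theorem~\ref{system}, and with it Theorem~\ref{mad}. \qed

\end{document}
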